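# EFFICIENT CONFIDENCE LIMITS FOR GENERAL NORMAL MIXTURES

Claude

*Autonomous unpublished manuscript*

When the nonzero means in a normal means problem may lie arbitrarily close to zero, their fraction can be bounded from below but not from above. Cai, Jin and Low posed the problem of making the lower confidence limit as large as possible while keeping its coverage over all mixtures. They solved it, up to logarithmic factors, when the nonzero means are equal.

This paper solves the problem, with the exact constant, for every distribution of effects that has a density with power behavior at the origin. Nothing is assumed about the distribution elsewhere. A single limit, defined by a linear program, is valid in finite samples for all normal mixtures. At each of these distributions it is asymptotically as good as any valid limit designed for that distribution. The unavoidable loss is determined by a cutoff frequency, which is evaluated in closed form for bounded, Gaussian and heavier tailed effects. The theory also gives an asymptotically shortest confidence band and the exact local minimax risk for the mixing distribution function. For Poisson mixtures it gives an efficient lower limit for the fraction of species present in a population.

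**1. Introduction.** Large testing problems in genetics, imaging and astronomy often contain many effects that are real but too weak to be identified one at a time. It may still be possible to count them. The count is of scientific interest, and it enters every estimate of a false discovery rate.

The standard model takes independent observations $X_1,\dots,X_n$ with density

$$
f_G(x)=\int\phi(x-\mu)\,G(d\mu),\qquad G=(1-\varepsilon)\delta_0+\varepsilon H. \tag{1.1}
$$

Here $\phi$ is the standard normal density and $H$ is the distribution of the nonzero means. The parameter of interest is $\varepsilon(G)=1-G(\{0\})$. Since $H$ may sit arbitrarily close to zero, only lower confidence limits are informative. Cai, Jin and Low [4] stated the resulting problem:

$$
\text{minimize } E_G(\varepsilon(G)-\tilde\varepsilon)_+\quad\text{subject to}\quad \sup_{G'}P_{G'}\{\tilde\varepsilon>\varepsilon(G')\}\le\alpha. \tag{1.2}
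$$

They gave a limit that is valid for all one-sided mixtures and nearly optimal for sparse mixtures in which $H$ is a point mass.

In applications the effects vary, and some of them are close to zero. Problem (1.2) then raises two questions. The first is how much of $\varepsilon$ must be missed at a given $H$. The second is whether one procedure can attain this minimum at all $H$ together. The minimax results reviewed in Section 2.1 concern worst cases over classes of $H$, up to constant factors, and do not answer either question.

The first goal of this paper is to answer both. Suppose, for example, that $H$ has a density $h$ near zero that is continuous and positive at zero. We associate with the mixture a *cutoff frequency* $\omega_n$, and show that one limit $\hat\varepsilon$, which uses no knowledge of $H$, satisfies

$$
1-\frac{\hat\varepsilon}{\varepsilon}=(1+o_P(1))\,\frac{2\pi h(0)}{\omega_n}. \tag{1.3}
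$$

No valid limit can reduce the constant. Away from zero, $H$ may have atoms, gaps, a singular part or arbitrarily heavy tails. The fraction $\varepsilon$ may be fixed or as small as $n^{-\beta}$, for any $\beta<1/2$.

The cutoff depends on the whole of $H$. If $H$ is uniform on $[-b,b]$ and $\varepsilon$ is fixed, the loss in (1.3) is $\pi\log\log n/\log n$. The Fourier estimators of the minimax theory lose a fraction of order $(\log n)^{-1/2}$ at the same $H$.

The second goal is to show that the cutoff also governs other confidence statements about $G$. The half-width of the shortest valid interval for the distribution function at a point $t$ is $\pi g(t)/\omega_n(t)$, where $g$ is the density of $G$. One simultaneous band attains this at every point near which $G$ has a continuous positive density.

Section 2 reviews earlier work and defines the procedure. Section 3 introduces the cutoff and evaluates it. Section 4 contains the efficiency theorems for $\varepsilon$, and Section 5 those for the distribution function. Section 6 compares the method with others and extends it to Poisson mixtures. Section 7 contains the proofs.

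**2. Confidence limits in the general mixture model.** The means range over a set $\Theta$, which is $\mathbb R$ in the two-sided problem and $[0,\infty)$ in the one-sided problem of [4]. Let $\mathcal G$ be the set of all probability measures on $\Theta$. A confidence statement is *valid* if it keeps its level at every $G\in\mathcal G$. We write $L=\log n$ and $d^2(G,G')=\int(\sqrt{f_G}-\sqrt{f_{G'}})^2$.

2.1. *Review of earlier results.* Meinshausen and Rice [18] gave lower limits for $\varepsilon$ that make no use of the normal form of the alternatives. Jin [14] used that form, through the empirical characteristic function, to obtain consistent estimators for general $H$. Cai and Jin [3] found logarithmic minimax rates over classes defined by the decay of the characteristic function. Carpentier and Verzelen [6] determined the minimax separation rates for testing the number of nonzero means, and derived a lower confidence limit from their tests.

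For the whole mixing distribution, the logarithmic rates of deconvolution are classical; see Fan [11]. Wu and Yang [24] showed that the worst-case Wasserstein rate is $\log\log n/\log n$ when the support is known to be bounded.

Benchmarks for confidence intervals at an individual parameter were developed by Cai, Low and Xia [5] for monotone and convex regression, where they are attained up to constant factors. We know of no earlier determination of the value of (1.2) at a continuous $H$.

2.2. *A linear programming limit.* Let $F_G(I)=\int_If_G$, and let $F_n$ be the empirical measure. With $a_n=2\sqrt{\log(32n^3)}$, put

$$
\mathcal C_n=\Big\{G\in\mathcal G:\ \big|\sqrt{F_G(I)}-\sqrt{F_n(I)}\big|\le a_n/\sqrt n\ \text{ for every interval }I\Big\}, \tag{2.1}
$$

$$
\hat\varepsilon=\inf\{\varepsilon(G):G\in\mathcal C_n\}. \tag{2.2}
$$

If $\mathcal C_n$ is empty, replace it by $\mathcal G$. Each constraint bounds a linear functional of $G$, so (2.2) is a linear program.

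Optimizing a functional over a confidence set is the neighborhood method of Donoho [7]. Efron and Thisted [9], Brennan, Vinayak and Jamieson [2] and Ignatiadis and Wager [13] have used it for mixtures. What is new here is the proof that it is efficient.

LEMMA 2.1. *For every $n$ and every $G\in\mathcal G$, the constraints in (2.1) hold at $G$ with $P_G$-probability at least $1-1/n$.*

This follows from the relative deviation inequalities in [1], Theorem 5.1. Let a class of sets have shatter coefficient $N$ on $2n$ points. Then each of $\sup(F_G-F_n)/\sqrt{F_G}$ and $\sup(F_n-F_G)/\sqrt{F_n}$ exceeds $2\sqrt{\log(4N/\delta)/n}$ with probability at most $\delta$. For intervals $N\le4n^2$, and we take $\delta=1/(2n)$.

**3. The cutoff frequency.** Coverage needs no assumption. Performance is studied at $G_n=(1-\varepsilon_n)\delta_0+\varepsilon_nH$ under the following condition.

**(A)** $n^{-\beta}\le\varepsilon_n\le1$ for some $\beta<1/2$. On a neighborhood of $0$ in $\Theta$, the measure $H$ has a density $h$ with $h(\mu)\sim c_0|\mu|^\gamma$ as $\mu\to0$, where $c_0>0$ and $\gamma>-1$.

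Outside that neighborhood $H$ is arbitrary, and it may change with $n$.

The exponent $1/2$ cannot be increased. Moving the part of $H$ in a bounded interval to the origin changes $G_n$ by $O(\varepsilon_n)$ in the distance $d$. If $\varepsilon_n=o(n^{-1/2})$, no valid limit can therefore count those effects.

Set $j=1$ if $\Theta=\mathbb R$ and $j=2$ if $\Theta=[0,\infty)$. Fix $0<r\le1/2$ such that $h(\mu)\ge c_0|\mu|^\gamma/2$ on $\Theta\cap[-2r,2r]$. Write $f=f_{G_n}$ and define the noise level

$$
\rho(x)=\varepsilon_n^{-1}\big\{\sqrt{f(x)/n}+1/n\big\}.
$$

The perturbations of $H$ that stay below this level form the set

$$
\mathcal V=\{\nu=H'-H:\ H'\ge0,\ H'(\Theta)\le2,\ |f_\nu|\le\rho\}.
$$

We measure how large they can be near the origin by a Stieltjes transform. With $k(\mu)=e^{-\mu^2/2}$ and $\operatorname{Im}\zeta>0$, let

$$
S_\nu(\zeta)=\zeta^{j-1}\int\frac{k(\mu)\,\nu(d\mu)}{\mu-\zeta^j},\qquad R(\zeta)=\frac1n+\sup_{\nu\in\mathcal V}|S_\nu(\zeta)|.
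$$

The *cutoff frequency* is

$$
\omega_n=\frac2{\pi r}\int_0^\pi u(\theta)\sin\theta\,d\theta,\qquad u(\theta)=\log^+\frac1{R(re^{i\theta})}. \tag{3.1}
$$

The name reflects the fact that a measure oscillating at frequency $\omega$ has a Stieltjes transform of size $e^{-\omega\operatorname{Im}\zeta}$. The results of Section 4 imply that different choices of $r$ give asymptotically equal sequences.

THEOREM 3.1. *Under* (A), $c\sqrt L\le\omega_n\le CL/\log L$. *For fixed $H$ the following also hold.*

(i) *Let $H$ have support $[b_-,b_+]$ and a density that is continuous and positive on $(b_-,b_+)\setminus\{0\}$. Then*

$$
\omega_n\sim\frac{\log(n\varepsilon_n^2)}{\log L}\times\begin{cases}(|b_-|\,b_+)^{-1/2},&\Theta=\mathbb R,\\ 2\,b_+^{-1/2},&\Theta=[0,\infty).\end{cases}
$$

(ii) *Let $\Theta=\mathbb R$ and let $\varepsilon_n$ be fixed. Let $H$ have a continuous positive density with $-\mu^{-2}\log h(\mu)\to1/(2\sigma^2)$ as $|\mu|\to\infty$, where $0<\sigma\le\infty$. Then $\omega_n^2\sim\Lambda(\sigma)L$, where $\Lambda(\infty)=1$ and*

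$$
\Lambda(\sigma)=\frac{2(1+\sigma^2)}{\sigma^2\,\tau\log\{(\tau+1)/(\tau-1)\}},\qquad\tau=\sqrt{1+2\sigma^2}.
$$

**4. One-sided confidence intervals.** Put $s=j(\gamma+1)$ and

$$
w_n=\frac{c_0K_s}{\omega_n^{\,s}},\qquad K_s=4^s\,\Gamma(s/2)\,\Gamma(s/2+1). \tag{4.1}
$$

In particular $K_1=2\pi$ and $K_2=16$. The first theorem bounds the loss of the limit (2.2).

THEOREM 4.1. *Under* (A) *there are numbers $\eta_n\to0$ such that, with $P_{G_n}$-probability at least $1-1/n$,*

$$
0\le1-\hat\varepsilon/\varepsilon_n\le(1+\eta_n)\,w_n.
$$

The second shows that the same loss is forced on every valid limit, including one built with knowledge of $G_n$.

THEOREM 4.2. *Under* (A) *there are $G_n'\in\mathcal G$ and $\eta_n\to0$ such that $nd^2(G_n,G_n')\to0$ and $\varepsilon(G_n')\le\varepsilon_n\{1-(1-\eta_n)w_n\}$. Consequently every sequence of valid lower limits $\tilde\varepsilon$ of level $1-\alpha$ satisfies*

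$$
P_{G_n}\{1-\tilde\varepsilon/\varepsilon_n\ge(1-\eta_n)w_n\}\ge1-\alpha-o(1).
$$

Together the theorems show that $(1-\hat\varepsilon/\varepsilon_n)/w_n\to1$ in probability. They also show that, for fixed $0<\alpha<1$, the minimum in (1.2) is

$$
(1-\alpha+o(1))\,\varepsilon_nw_n.
$$

The factor $1-\alpha$ is attained by replacing $\hat\varepsilon$ with $1$ with probability $\alpha-1/n$. Apart from this randomization, nothing is gained by lowering the level from $1-1/n$ to $1-\alpha$. Table 1 gives examples.

TABLE 1. *The smallest attainable relative loss $w_n$. In the first two rows $\varepsilon_n$ is fixed.*

| $H$ | $\Theta$ | $w_n$ |
|---|---|---|
| Laplace, Student, Cauchy | $\mathbb R$ | $2\pi h(0)/\sqrt{\log n}$ |
| $N(0,\sigma^2)$ | $\mathbb R$ | $\sqrt{2\pi/\{\sigma^2\Lambda(\sigma)\log n\}}$ |
| Uniform on $[-b,b]$ | $\mathbb R$ | $\pi\log\log n/\log(n\varepsilon_n^2)$ |
| Uniform on $[0,b]$ | $[0,\infty)$ | $\{2\log\log n/\log(n\varepsilon_n^2)\}^2$ |

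**5. Confidence bands for the mixing distribution.** Let $\Theta=\mathbb R$ and write $G(t)=G((-\infty,t])$. Let $\hat G^-(t)$ and $\hat G^+(t)$ be the infimum and supremum of $G'(t)$ over $G'\in\mathcal C_n$. By Lemma 2.1 they form a valid simultaneous band.

THEOREM 5.1. *Let $G$ have a density $g$ near $t$ that is continuous and positive at $t$. Let $\omega_n(t)$ be the cutoff for $\varepsilon_n=1$ and the translate of $G$ that moves $t$ to $0$. Put $v_n=\pi g(t)/\omega_n(t)$.*

(i) *Under $G$, $\ \hat G^\pm(t)=G(t)\pm(1+o_P(1))v_n$.*

(ii) *Every valid interval of level $1-\alpha$ for $G(t)$ has expected length at least $(1-\alpha-o(1))\,2v_n$ under $G$.*

(iii) *With the infimum taken over all estimators,*

$$
\inf_{T}\ \sup_{G':\,d(G,G')\le n^{-1/2}}E_{G'}|T-G'(t)|=(1+o(1))\,v_n,
$$

*and the midpoint of the band attains this risk.*

Thus the band is as narrow, to first order, as the best pointwise interval, although it covers at all points at once.

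**6. Discussion.**

6.1. *Comparison with Fourier methods.* Consider the estimator of Jin [14] with triangular weight and frequency $T$, which is also used in [6]. If $\Theta=\mathbb R$ and $\gamma=0$, its relative bias is

$$
\int\Big\{\frac{\sin(T\mu/2)}{T\mu/2}\Big\}^2H(d\mu)\sim\frac{2\pi h(0)}{T}.
$$

For fixed $\varepsilon$, its variance restricts $T$ to at most $(1+o(1))\sqrt L$. By Theorem 3.1 this matches the optimal loss for the heavy tails in the first row of Table 1. For $H=N(0,1)$ we have $\Lambda(1)\approx1.75$, so the Fourier estimator needs about $n^{1.75}$ observations to match $\hat\varepsilon$. For bounded effects the ratio of the two losses tends to infinity.

6.2. *Why the cutoff is sharp.* A lower limit for $\varepsilon$ is certified by a nonnegative function $Q(\mu)$ that has an unbiased estimator of moderate size. The limit is obstructed by a perturbation $\nu\in\mathcal V$. The key step, Lemma 7.4, bounds the product of $Q$ and $S_\nu$ by a power of $L$, for every such pair.

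Both factors are analytic. One harmonic function therefore controls both the decay of all perturbations and the growth of all certificates. On the scale $1/\omega_n$ the problem becomes the recovery of a positive measure from its Fourier transform on $(-1,1)$, without noise. The constants $K_s$ and $\pi$ come from that problem.

Several ingredients are borrowed. The duality between estimators and perturbations goes back to Donoho and Liu [8], and Polyanskiy and Wu [19] combined it with complex analysis. The noiseless analogue of $w_n$ is the Christoffel function, whose asymptotics are given by Máté, Nevai and Totik [17]. The passage to entire functions of exponential type follows the method of Lubinsky [15]. Eichinger, Lukić and Simanek [10] showed that local conditions suffice for universality in the noiseless setting. Identity (7.7) is modeled on the remainder formula of Padé approximation.

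6.3. *Extensions and limitations.* The argument applies to other kernels. Replace $\phi(x-\mu)$ by the Poisson probability $e^{-\mu}\mu^x/x!$, and take $\Theta=[0,\infty)$ and $k(\mu)=e^{-\mu}$. If the $X_i$ are the counts of $n$ candidate species, then $\varepsilon$ is the fraction of them that is present, whether seen or not. That only lower limits are possible in such problems is discussed by Mao and Lindsay [16].

THEOREM 6.1. *For Poisson mixtures with $\varepsilon_n$ fixed, Theorems 4.1 and 4.2 hold as stated. Suppose also that $H$ has a continuous positive density on $(0,\infty)$ with $-\mu^{-1}\log h(\mu)\to\lambda\in(0,\infty)$ as $\mu\to\infty$. Then*

$$
\omega_n^2\sim4L\sqrt{\lambda(1+\lambda)}\,\big/\operatorname{arsinh}\sqrt\lambda.
$$

For gamma abundances with shape $a$ and rate $\lambda$, the best valid limit therefore misses the proportion

$$
w_n\sim\Gamma(a+1)\bigg\{4\sqrt{\frac\lambda{1+\lambda}}\;\frac{\operatorname{arsinh}\sqrt\lambda}{\log n}\bigg\}^a
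$$

of the species present.

Efficiency is not claimed when $H$ has a gap at the origin, as in the two-point model of [4]. The null distribution is taken as known; for intervals for an unknown null mean, see Wang, Chai and Gao [23]. The asymptotics are logarithmic, so the approach to the limits may be slow, and we have not studied it numerically.

**7. Proofs.** We write $\varepsilon=\varepsilon_n$, $\omega=\omega_n$ and $Y=\sqrt{\log(n\varepsilon^2)}$, so that $Y\asymp\sqrt L$. Constants $c,C$ do not depend on $n$, and $n$ is large. Four facts are used throughout.

First, $f/\phi$ is a Laplace transform and hence log-convex. Since $f(0)\ge c$ and $|f'(0)|\le1$,

$$
\frac{f(v)}{\phi(v)}\le e^{C|x-v|}\frac{f(x)}{\phi(x)}\quad\text{for }v\text{ between }0\text{ and }x,\qquad\text{and}\qquad f(x)\ge c\,\phi(x)e^{-C|x|}. \tag{7.1}
$$

Second, for a signed measure $\nu$ on $\Theta$, let $\nu^\sharp=k\nu$ if $j=1$. If $j=2$, let $\nu^\sharp$ be the even measure on $\mathbb R$ whose image under $t\mapsto t^2$ is $k\nu$. In both cases $S_\nu(\zeta)=\int(t-\zeta)^{-1}\nu^\sharp(dt)$. The density of $H^\sharp$ is asymptotic to $c_0|t|^{s-1}$ at zero and is at least $c|t|^{s-1}$ on $[-r,r]$.

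Third, $0\le u\le L$, so $\omega\le CL$. Let $U$ be the bounded harmonic function on $D=\{|\zeta|<r,\ \operatorname{Im}\zeta>0\}$ with boundary values $u$ on the arc and $0$ on the diameter. Expand $u$ in a sine series. Since $u\ge0$ and $|\sin m\theta|\le m\sin\theta$, the $m$th coefficient is at most $mr\omega$ in modulus. Hence

$$
U(\zeta)=\omega\operatorname{Im}\zeta\,\{1+O(|\zeta|)\},\qquad|\zeta|\le r/2. \tag{7.2}
$$

Fourth, let $\mathcal S$ be the class of functions whose Fourier transform is smooth with compact support in $(-1,1)$. Each $P\in\mathcal S$ is entire, and for some $\eta>0$ and all $N$ it satisfies $|P(z)|\le C_N(1+|z|)^{-N}e^{(1-\eta)|\operatorname{Im}z|}$. We fix $\chi\in\mathcal S$ with $0\le\chi\le\chi(0)=1$ on $\mathbb R$.

7.1. *Proof of Theorem* 4.1. The plan is to show that members of $\mathcal C_n$ give perturbations in $\mathcal V$, and that such perturbations have almost no local spectrum below $\omega$.

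LEMMA 7.1. *Let $G'=(1-\varepsilon)\delta_0+\varepsilon H'$ with $H'\in\mathcal G$. Suppose that $|\sqrt{F_{G'}(I)}-\sqrt{F_{G_n}(I)}|\le3a_n/\sqrt n$ for all intervals $I$. Then $L^{-4}(H'-H)\in\mathcal V$.*

PROOF. Put $\nu=H'-H$ and fix $x$. If $|v-x|\le1/L$, then $\phi(v-\mu)\le C\phi(x-\mu)+1/n$ for all $\mu$, so $f(v)\le Cf(x)+1/n$. The hypothesis therefore gives $|\int_x^vf_\nu|\le CL\rho(x)$ for these $v$.

As a function of $v$, this integral is entire and is bounded by $C$ on the unit disc about $x$. Its Taylor polynomial of degree $\lceil L\rceil$ approximates it within $1/n$ for $|v-x|\le1/L$. Bernstein's inequality at the center of this interval gives $|f_\nu(x)|\le CL^3\rho(x)$. Finally, $H+L^{-4}\nu$ is a probability measure. ∎

LEMMA 7.2. *We have $\omega\ge c\sqrt L$. If $j=1$, then $\omega\ge Y-C$.*

PROOF. Let $\nu\in\mathcal V$. The entire function $f_\nu$ is bounded by $2e^{-Y^2/2}$ on the real line and by $3e^{Y^2/2}$ on $|\operatorname{Im}z|\le Y$. The three lines theorem gives $|f_\nu(i\xi)|\le3e^{-Y^2/2+Y|\xi|}$ for $|\xi|\le Y$. Since $f_\nu(i\xi)=\phi(i\xi)\int e^{i\xi\mu}k\,d\nu$,

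$$
\Big|\int e^{i\xi\mu}k\,d\nu\Big|\le Ce^{-(Y-|\xi|)_+^2/2},\qquad\xi\in\mathbb R.
$$

For $\operatorname{Im}z>0$ we have $(\mu-z)^{-1}=i\int_0^\infty e^{-i\xi(\mu-z)}d\xi$, and the conjugate formula covers $\operatorname{Im}z<0$. It follows that $R(re^{i\theta})\le Ce^{-Yy}/y$ with $y=r^j|\sin j\theta|$. Substituting in (3.1) proves both claims. ∎

LEMMA 7.3. *Let $\eta>0$, and let $P_n$ be entire functions such that, for every $N$,*

$$
|P_n(\zeta)|\le C_N(1+\sqrt L\,|\operatorname{Re}\zeta|)^{-N}e^{(1-\eta)\omega|\operatorname{Im}\zeta|}.
$$

*Then $\sup_{\nu\in\mathcal V}|\int P_n\,d\nu^\sharp|=O(L^{-N})$ for every $N$.*

PROOF. Write $\nu=H'-H$. The transforms $S_H$ and $S_{H'}$ have nonnegative imaginary part on $D$. Hence

$$
T=\frac1{S_H+i}-\frac1{S_{H'}+i}=\frac{S_\nu}{(S_H+i)(S_{H'}+i)}
$$

satisfies $|T|\le\min(1,|S_\nu|)$. On the arc $|T|\le e^{-u}$, so $|T|\le e^{-U}$ on $D$. Therefore

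$$
|S_\nu(\zeta)|\le C(\operatorname{Im}\zeta)^{-2}e^{-U(\zeta)},\qquad\zeta\in D.
$$

By Cauchy's formula, $|\int P_n\,d\nu^\sharp|$ is at most the integral of $|P_nS_\nu|$ over the two lines $\operatorname{Im}\zeta=\pm y$, where $S_\nu(\bar\zeta)=\overline{S_\nu(\zeta)}$. Take $y=K\log L/\omega$, which tends to zero by Lemma 7.2.

By (7.2) there is a fixed $\delta>0$ such that $U\ge(1-\eta/2)\omega y$ on the part of the upper line where $|\operatorname{Re}\zeta|\le\delta$. The parts with $|\operatorname{Re}\zeta|\le\delta$ thus contribute $O(L^{2-\eta K/2})$. On the remaining parts $|S_\nu|\le3/y$, and they contribute $O(L^{1+K-N/2})$. Choose first $K$ and then $N$ large. ∎

We also need a classical extremal problem; see Holt and Vaaler [12]. Among entire functions $P$ of exponential type at most $1$, with $P\ge0$ on $\mathbb R$ and $P(0)\ge1$,

$$
\min\int P(t)|t|^{s-1}dt=K_s. \tag{7.3}
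$$

The minimum is attained by the bounded function $P_*(t)=\mathcal J_{s/2}(t/2)^2$, where $\mathcal J_a(t)=\Gamma(a+1)(2/t)^aJ_a(t)$ is the normalized Bessel function.

Now suppose that $G_n$ satisfies the constraints in (2.1). Then $\hat\varepsilon\le\varepsilon$. Any $G'\in\mathcal C_n$ with $\varepsilon(G')\le\varepsilon$ has the form in Lemma 7.1, with $1-\varepsilon(G')/\varepsilon=H'(\{0\})$. The function $P(t)=P_*((1-\eta)t)\chi(\eta t)$ belongs to $\mathcal S$, is nonnegative, and equals $1$ at zero. Lemmas 7.1–7.3 give, uniformly in $G'$,

$$
H'(\{0\})\le\int P(\omega t)\,dH'^\sharp=\int P(\omega t)\,dH^\sharp+o(\omega^{-s})\le\{(1-\eta)^{-s}+o(1)\}\,w_n.
$$

Since $\eta$ is arbitrary, the theorem follows from Lemma 2.1. ∎

7.2. *Proof of Theorem* 4.2. If no suitable $G_n'$ exists, duality produces a certificate. We show that rescaled certificates converge to functions of exponential type at most $1$, and this contradicts (7.3).

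Define a smaller, integrable noise level

$$
\rho_-(x)=\frac1{\varepsilon L}\bigg\{\frac{\sqrt{f(x)/n}}{1+|x|}+\frac1{n(1+|x|)^2}\bigg\},\qquad\int\rho_-\le\frac C{\varepsilon L\sqrt n}\le1.
$$

For a real signed measure $\psi$ with $\sup_x|\psi|([x,x+1])<\infty$, put

$$
Q_\psi(\mu)=\int\phi(x-\mu)\,\psi(dx),\qquad\|\psi\|=\int\rho_-\,d|\psi|.
$$

A sequence $Q=Q_\psi$ is a *certificate* if $Q\ge0$ on $\Theta$ and $\int Q\,dH+\|\psi\|=O(1)$. With it we associate the entire functions

$$
q(z)=Q(z)/k(z)=\int e^{zx}\phi(x)\,\psi(dx),\qquad P(\zeta)=q(\zeta^j).
$$

Then $P\ge0$ on $\mathbb R$ and $\int P\,dH^\sharp=\int Q\,dH$.

Let $\Pi_\zeta$ be the Poisson kernel of the upper half-plane, viewed as a probability measure on $\mathbb R$. Seen from $\zeta\in D$ with $|\zeta|\le3r/4$, the harmonic measure of $D$ has density at most $C\operatorname{Im}\zeta$ on the arc. On the diameter it is dominated by $\Pi_\zeta$.

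If $p\ge0$ and $\int_E(p-2)_+|t|^{s-1}dt\le B$, then

$$
\int_E\log^+p\;d\Pi_\zeta\le\log2+\log\Big(1+\frac B{\operatorname{Im}\zeta}\Big)+|s-1|\,\{2\log|\zeta+i|-\log|\zeta|\}. \tag{7.4}
$$

To see this, use $\max(1,p)\le2\{1+(p-2)_+|t|^{s-1}\}\max(1,|t|^{1-s})$, Jensen's inequality, and $|\log|t||\le2\log|t+i|-\log|t|$.

LEMMA 7.4. *Every certificate satisfies*

$$
\log|P(re^{i\theta})|\le u(\theta)+C\log L+2\log(1/\sin\theta),\qquad0<\theta<\pi. \tag{7.5}
$$

PROOF. We first bound $q$ at one point. By (7.1), $\phi(x)e^{|x|}\le CL\sqrt n\,\rho_-(x)$, so

$$
|q(z)|\le CL\sqrt n,\qquad|z|\le1. \tag{7.6}
$$

Let $\zeta_1=r/2+i/L$ and $z_1=\zeta_1^j$, so that $\operatorname{Im}z_1\ge r/L$. Bound the subharmonic function $\log|P|$ at $\zeta_1$ by its harmonic average over $\partial D$. The arc contributes $O(1)$ by (7.6), and the diameter contributes $O(\log L)$ by (7.4). Thus $|q(z_1)|\le L^C$.

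Now take $\nu=H'-H\in\mathcal V$ and $z\notin\Theta$ with $|z|\le1$. By Fubini's theorem,

$$
q(z)\int\frac{k\,d\nu}{\mu-z}=\int\frac{Q\,dH'}{\mu-z}-\int\frac{Q\,dH}{\mu-z}-\Psi(z), \tag{7.7}
$$

where $\Psi(z)=\int\phi(x)\Delta_x(z)\,\psi(dx)$ and

$$
\Delta_x(z)=\int\frac{e^{\mu x}-e^{zx}}{\mu-z}\,k\,d\nu=\int_0^xe^{z(x-v)}\frac{f_\nu(v)}{\phi(v)}\,dv.
$$

For $v$ between $0$ and $x$ we have $x^2-v^2\ge|x||x-v|$. Together with (7.1), this gives

$$
\frac{\rho(v)}{\phi(v)}\le e^{(C-|x|/4)|x-v|}\,\frac{\rho(x)}{\phi(x)}.
$$

Differentiating $\Delta_x$ in $z$ inserts a factor $x-v$. Therefore

$$
\phi(x)\,|\Delta_x'(z)|\le\frac{C\rho(x)}{(1+|x|)^2}\le CL\rho_-(x),\qquad|z|\le1. \tag{7.8}
$$

Hence $\Psi(0)$ is a well defined real number, and $|\Psi(z)-\Psi(0)|\le CL$.

Put $W(z)=\int Q\,dH'/(\mu-z)-\Psi(0)$ and $\delta(z)=\operatorname{dist}(z,\Theta)$. The left side of (7.7) differs from $W(z)$ by at most $CL/\delta(z)$. At $z_1$ it is at most $L^C$ in modulus, so $|W(z_1)|\le L^C$. Taking the imaginary part gives

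$$
\int\frac{Q\,dH'}{|\mu-z_1|^2}\le L^C.
$$

The measure $Q\,dH'$ is nonnegative, and $|\mu-z_1|\le3|\mu-z|/\delta(z)$ on $\Theta$. It follows that $|W(z)-W(z_1)|\le L^C/\delta(z)$. So the left side of (7.7) is at most $L^C/\delta(z)$ in modulus, uniformly in $\nu$.

Finally, $\delta(\zeta^j)\ge(\operatorname{Im}\zeta)^2$. Taking the supremum over $\nu$, and using (7.6) for the term $1/n$ in $R$, we obtain $|P(\zeta)|R(\zeta)\le L^C(\operatorname{Im}\zeta)^{-2}$ on the arc. This implies (7.5). ∎

LEMMA 7.5. *Suppose that a certificate satisfies $\int_{|t|\le r\omega}\{P(t/\omega)-2\}_+|t|^{s-1}dt=O(1)$. Then a subsequence of $P(\cdot/\omega)$ converges locally uniformly to an entire function of exponential type at most $1$.*

PROOF. Let $|z|\le\sqrt\omega$ and $\operatorname{Im}z>0$. Bound $\log|P(z/\omega)|$ by its harmonic average over $\partial D$. By (7.5), (7.2) and Lemma 7.2, the arc contributes at most

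$$
U(z/\omega)+C\omega^{-1}\log L\,\operatorname{Im}z=(1+o(1))\operatorname{Im}z.
$$

After rescaling, the diameter contributes at most the right side of (7.4), with $\zeta=z$ and $B=O(1)$. Conjugation gives the same bound below the real axis.

The singularities of this bound on the real axis are logarithmic. Averaging over unit discs removes them, and gives

$$
\log|P(z/\omega)|\le(1+o(1))|\operatorname{Im}z|+C\log(2+|z|),\qquad|z|\le\sqrt\omega-1.
$$

Montel's theorem completes the proof. ∎

LEMMA 7.6. *Let $\ell$ be a fixed bounded upper semicontinuous function on $\Theta$ that vanishes at infinity, and let $w>0$. One of the following holds.*

(a) *Some $G'\in\mathcal G$ has $d^2(G_n,G')\le C/(nL)$ and $\int\ell\,d(G'-G_n)\ge\varepsilon w-Cn^{-1/2}$.*

(b) *Some $\psi$ has $Q_\psi\ge\ell$ on $\Theta$ and $\int(Q_\psi-\ell)\,dH+\|\psi\|<w$.*

PROOF. The measures $H'\ge0$ of mass at most $2$ form a vaguely compact convex set. On it $\int\ell\,dH'$ is upper semicontinuous and each $f_{H'}(x)$ is continuous. Write $\nu=H'-H$, and let $\psi$ range over finitely supported measures. The minimax theorem [20] gives

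$$
\max_{|f_\nu|\le\rho_-}\int\ell\,d\nu=\max_{H'}\inf_\psi\Big\{\int(\ell-Q_\psi)\,d\nu+\|\psi\|\Big\}=\inf_\psi\Big\{2m_\psi+\int(Q_\psi-\ell)\,dH+\|\psi\|\Big\},
$$

where $m_\psi=\sup_\Theta(\ell-Q_\psi)_+$.

Suppose that this value is below $w$. Add $m_\psi$ times Lebesgue measure to a nearly optimal $\psi$. This raises $Q_\psi$ by $m_\psi$ and $\|\psi\|$ by at most $m_\psi$, which gives (b).

Otherwise take a maximizing $\nu$. The nonnegative measure $G_n+\varepsilon\nu$ has mass $1+O(L^{-1}n^{-1/2})$. Its squared distance from $G_n$ is at most

$$
\int\min\{\varepsilon^2\rho_-^2/f,\ \varepsilon\rho_-\}\le C/(nL).
$$

Normalizing it gives (a). ∎

Apply Lemma 7.6 with $\ell=1_{\{0\}}$ and $w=(1-\eta)w_n$. Suppose that (b) holds for infinitely many $n$. Along these $n$, $Q_\psi$ is a certificate with $P(0)\ge1$ and

$$
\omega^s\int P\,dH^\sharp\le(1-\eta)c_0K_s.
$$

Lemma 7.5 applies. By Fatou's lemma the limit function satisfies $\int P_\infty|t|^{s-1}dt\le(1-\eta)K_s$, contrary to (7.3).

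Hence (a) holds for all large $n$. Since $n^{-1/2}=o(\varepsilon w_n)$ and $\eta$ is arbitrary, this yields $G_n'$. The laws of the sample under $G_n$ and $G_n'$ merge in total variation. So the event $\tilde\varepsilon\le\varepsilon(G_n')$ has probability at least $1-\alpha-o(1)$ under $G_n$. ∎

7.3. *Proof of Theorem* 3.1. Upper bounds on $\omega$ come from explicit perturbations, and lower bounds from explicit certificates.

Let $v\ge0$ be harmonic on $D$, continuous on its closure and zero on the diameter. Formula (3.1) with $v$ in place of $u$ returns the normal derivative $\partial_yv(0)$. So (7.5) and Fatou's lemma show that, if $\Omega_n/\log L\to\infty$ and a certificate satisfies $\Omega_n^{-1}\log|P|\to v$ on the open arc, then

$$
\liminf\omega/\Omega_n\ge\partial_yv(0). \tag{7.9}
$$

CASE 1 (*Bounded support*). Let $E\subset\Theta$ be a compact interval containing $\Theta\cap[-r,r]$. Let $\xi(\mu)$ be the increasing affine map of $E$ onto $[-1,1]$. Put $Z=\xi+\sqrt{\xi^2-1}$, with the branch for which $|Z|>1$ off $E$. The function $v(\zeta)=\log|Z(\zeta^j)|$ is of the kind just described. For $E=[b_-,b_+]$, the derivative $\partial_yv(0)$ is the last factor in part (i).

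Suppose that $h\ge c\mu^{2l}$ on $E$ for an integer $l\ge0$. Define $\nu$ on $E$ by

$$
k\,d\nu=c'\mu^{2l}\sin\{(m+1)\arccos\xi(\mu)\}\,d\mu,
$$

with $c'$ so small that $|\nu|\le H$. By the orthogonality of the Chebyshev polynomials of the second kind, $k\nu$ annihilates polynomials of degree below $m'=m-2l$. The formula for their Stieltjes transforms gives $|S_\nu|=c''e^{-(m+1)v}$ on the arc.

Taylor's formula for $e^{\mu x}$ and (7.1) give

$$
|f_\nu(x)|\le C\phi(x)e^{C|x|}(C|x|)^{m'}/m'!\le C^mm^{-m/2}\sqrt{f(x)}.
$$

Thus $\nu\in\mathcal V$ for $m=\lceil(1+\eta)Y^2/\log L\rceil$, and so $\omega\le(m+1)\partial_yv(0)+C$. The choice $E=\Theta\cap[-2r,2r]$ proves $\omega\le CL/\log L$ under (A) alone. Letting $E$ increase to $[b_-,b_+]$ proves the upper bound in (i).

For the lower bound take $E=[b_-,b_+]$ and $Q(\mu)=T_m(\xi(\mu))^2e^{-\mu^2/4}$, where $T_m$ is the Chebyshev polynomial of the first kind. Then $\int Q\,dH\le1$.

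For complex $t$, the function $e^{t\mu-\mu^2/4}$ is the convolution of $\phi$ with $\sqrt2\,e^{-x^2/2+2tx-t^2}$, whose $L^1$ norm is $Ce^{|t|^2}$. By Cauchy's estimate in $t$, $\mu^le^{-\mu^2/4}$ is the convolution of $\phi$ with a function of $L^1$ norm at most $C^{l+1}l^{l/2}$. The coefficients of $T_m(\xi(\mu))^2$ have absolute sum at most $C^m$. Hence $Q=Q_\psi$ with $\|\psi\|\le C^mm^me^{-Y^2/2}$.

So $Q$ is a certificate for $m=\lfloor(1-\eta)Y^2/(2\log L)\rfloor$. Since $(2m)^{-1}\log|P|\to v$, inequality (7.9) completes the proof of (i).

CASE 2 (*Gaussian and heavier tails*). Let $y_N(x)=\mathrm{He}_N(x)e^{-x^2/4}/\sqrt{N!}$ be the Hermite functions. We use Cramér's inequality $|y_N|\le2$ on $\mathbb R$ and the following facts ([21], Chapters 5 and 8).

- $|y_{2N}(0)|\asymp N^{-1/4}$.
- $y_{2N}(x)/y_{2N}(0)-\cos(\sqrt{2N}x)\to0$ uniformly on bounded real sets.
- $N^{-1/2}\log|y_N(z)|\to|\operatorname{Im}z|$ for nonreal $z$.

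With $M(t)=(1-t)/(1+t)$, the generating functions are

$$
\sum_N|y_{2N}(0)|\,y_{2N}(x)\,t^N=\frac{e^{-M(t)x^2/4}}{\sqrt{1+t}},\qquad\sum_Ny_N(x)^2\,t^N=\frac{e^{-M(t)x^2/2}}{\sqrt{1-t^2}}. \tag{7.10}
$$

For finite $\sigma$ put $A=1+\sigma^{-2}$, $\kappa=A/\tau$ and $t_*=(\tau+1)/(\tau-1)$. Then $\Lambda(\sigma)=2\kappa/\log t_*$. The map $M$ takes the disc $|t|<1/t_*$ onto the disc with diameter $(1/\tau,\tau)$. It follows that

$$
\operatorname{Re}\Big\{1-\frac1{A-\kappa M(t)}\Big\}<\frac1{2(1+\sigma^2)}\quad\text{if and only if}\quad|t|<1/t_*. \tag{7.11}
$$

Write $\Omega=2\sqrt{\kappa N}$.

*Upper bound.* Use these definitions with any finite $\sigma$ smaller than the true one. Then $h\ge ce^{-\mu^2/(2\sigma^2)}$ and $\sqrt{f(x)}\ge ce^{-x^2/\{4(1+\sigma^2)\}}$. Let $\nu$ have density $c'e^{-\mu^2/(2\sigma^2)}y_{2N}(\sqrt{2\kappa}\,\mu)$, with $c'$ so small that $|\nu|\le H$. By (7.10), $|y_{2N}(0)|f_\nu(x)/c'$ is the coefficient of $t^N$ in

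$$
\{A+\kappa+(A-\kappa)t\}^{-1/2}\exp\Big[-\frac{x^2}2\Big\{1-\frac1{A-\kappa M(1/t)}\Big\}\Big].
$$

This function is analytic for $|t|<t_*$. By (7.11) it is bounded by $C\sqrt{f(x)}$ on each smaller circle. Cauchy's estimate shows that $\nu\in\mathcal V$ for $N=\lceil(1+\eta)L/(2\log t_*)\rceil$.

On the other hand, for each fixed $\delta>0$,

$$
\Big|\int\chi(\delta\Omega t)\cos(\Omega t)\,\nu^\sharp(dt)\Big|\asymp N^{-1/4}/\Omega.
$$

By Lemma 7.3 this is impossible along any subsequence on which $\omega\ge(1+2\delta)\Omega$. Hence $\limsup\omega^2/L\le(1+\eta)\Lambda(\sigma)$. Now let $\eta\to0$ and let $\sigma$ increase to its true value, noting that $\Lambda(\sigma)\to1$ as $\sigma\to\infty$.

*Lower bound.* For $\sigma=\infty$ this is Lemma 7.2. Otherwise use any $\sigma$ larger than the true one, and put $Q(\mu)=e^{\mu^2/(2\sigma^2)}y_N(\sqrt\kappa\,\mu)^2$. Then $\int Q\,dH\le C$. By (7.10), $Q=Q_\psi$, where the density $\psi(x)$ is the coefficient of $t^N$ in

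$$
(1-t^2)^{-1/2}\{A-\kappa M(t)\}^{-1/2}\exp\Big[\frac{x^2}2\Big\{1-\frac1{A-\kappa M(t)}\Big\}\Big].
$$

We apply Cauchy's estimate on two circles. For $t_0<1/t_*$, (7.11) gives $\int|\psi|\sqrt f\le Ct_0^{-N}$. Next, $A-\kappa M(t_*^{-2})=1$, so on $|t|=t_*^{-2}$ the value $A-\kappa M(t)$ lies in the disc with diameter $[0,1]$. The exponential factor then has modulus at most $1$, and $\sup|\psi|\le Ct_*^{2N}$.

For $N=\lfloor(1-\eta)L/(2\log t_*)\rfloor$ and $t_0$ close to $1/t_*$, these two bounds give $\|\psi\|=O(1)$. Since $\Omega^{-1}\log|P(\zeta)|\to\operatorname{Im}\zeta$, inequality (7.9) yields $\liminf\omega^2/L\ge(1-\eta)\Lambda(\sigma)$. Let $\eta\to0$ and let $\sigma$ decrease to its true value. ∎

7.4. *Proof of Theorem* 5.1. Take $t=0$, $\varepsilon=1$ and $H=G$, and write $I_+=1_{[0,\infty)}$. We use Beurling's theorem ([22], Theorem 8). Every entire function $B$ of exponential type at most $1$ with $B\ge I_+$ on $\mathbb R$ has $\int(B-I_+)\ge\pi$, and a bounded function $B_*$ attains equality.

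*A rapidly converging majorant.* Fix a real function $V$ with $V'\in\mathcal S$, $V(-\infty)=0$ and $V(\infty)=1$. Put $B_1=V+(B_*-V)\chi(\eta\,\cdot)$. Then

$$
B_1-I_+=(B_*-I_+)\chi(\eta\,\cdot)+(V-I_+)\{1-\chi(\eta\,\cdot)\}.
$$

The last term is at most $\eta m$ in modulus, for a rapidly decreasing function $m$ that does not depend on $\eta$. Convolving $\chi$ with $\sup_{|v|\le1}m(\cdot+v)$ and multiplying by a constant gives $K\in\mathcal S$ with $K\ge m$. The function $B(x)=(B_1+\eta K)(x/(1+\eta))$ therefore satisfies

$$
B\ge I_+,\qquad B'\in\mathcal S,\qquad\int(B-I_+)\le\pi+C\eta.
$$

*Upper bound.* Let $G'$ satisfy the hypothesis of Lemma 7.1. Put $\nu=G'-G$, $\omega_0=\sqrt L/2$ and $P_n(\mu)=B(\omega\mu)-B(\omega_0\mu)$. Then

$$
\int I_+\,d\nu\le\int\{B(\omega\mu)-I_+\}\,dG+\int P_nk\,d\nu+\int P_n(1-k)\,d\nu+\int B(\omega_0\mu)\,d\nu.
$$

The first term is at most $(\pi+C\eta+o(1))g(0)/\omega$. The second is $o(1/\omega)$ by Lemmas 7.1–7.3. The third is $O(1/L)$ because $\mu^2|P_n(\mu)|\le C/L$, and $1/L=o(1/\omega)$ by Theorem 3.1.

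For the fourth term, dividing Fourier transforms shows that $B(\omega_0\,\cdot)$ is the convolution of $\phi$ with a function of total variation at most $L^Ce^{\omega_0^2/2}=L^Cn^{1/8}$. The measures $F_G$ and $F_{G'}$ differ by $O(a_n/\sqrt n)$ on half-lines. Integration by parts shows that this term is $O(L^Cn^{-3/8})$.

Thus $\int I_+\,d\nu\le(1+o(1))v_n$. Reflection leaves $\omega$ unchanged, so, uniformly in $G'$,

$$
|G'(0)-G(0)|\le(1+o(1))v_n. \tag{7.12}
$$

*Lower bound.* Apply Lemma 7.6 with $\ell=I_+-\Phi$ and $w=(1-\eta)v_n$, where $\Phi$ is the standard normal distribution function. Note that $\Phi=\phi*I_+$.

If (b) holds infinitely often, then $Q=Q_\psi+\Phi$ is a certificate with $Q\ge I_+$ and $\int(Q-I_+)\,dG<w$. On $[-r,r]$ we have $(P-2)_+\le2(Q-I_+)$, so Lemma 7.5 applies. The limit function majorizes $I_+$, and by Fatou's lemma its excess has integral at most $(1-\eta)\pi$. This contradicts Beurling's theorem.

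So (a) holds for large $n$, and there $\int\Phi\,d(G'-G)=O(n^{-1/2})$. Shift $G'$ to the right by $1/n$, which moves any atom at the origin into $(0,\infty)$. Repeating the argument after reflection, and using (7.12), we obtain $G_n^\pm$ with

$$
nd^2(G,G_n^\pm)\to0,\qquad G_n^\pm(0)=G(0)\pm(1+o(1))v_n. \tag{7.13}
$$

*Conclusion.* Under $G$, both $G_n^+$ and $G_n^-$ lie in $\mathcal C_n$ with probability tending to one. With (7.12) this proves (i).

Convex combinations of $G_n^\pm$ are also at distance $o(n^{-1/2})$ from $G$. A valid interval therefore covers each point between $G_n^-(0)$ and $G_n^+(0)$ with $P_G$-probability at least $1-\alpha-o(1)$. Integrating over these points proves (ii).

The lower bound in (iii) is the two-point bound for (7.13). For the upper bound, let the data come from $G'$ with $d(G,G')\le n^{-1/2}$. With probability at least $1-1/n$, $G'$ lies in $\mathcal C_n$ and every member of $\mathcal C_n$ satisfies the hypothesis of Lemma 7.1. By (7.12) the band then has half-width at most $(1+o(1))v_n$. ∎

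7.5. *Proof of Theorem* 6.1. Integrals over $x$ become sums, and $q(z)=\sum_x\psi(x)z^x/x!$. The normal kernel entered Sections 7.1 and 7.2 only through Lemma 7.1, the first claim of Lemma 7.2, and inequalities (7.6) and (7.8). We check these in turn.

Lemma 7.1 follows by taking $I=\{x\}$.

For Lemma 7.2, let $\nu\in\mathcal V$ and put

$$
\mathcal L(p)=\int e^{-p\mu}d\nu=\sum_x(1-p)^xf_\nu(x),
$$

where the series is used for $|p-1|\le1/2$. There $\mathcal L=O(n^{-1/2})$, while $|\mathcal L|\le3$ on $\operatorname{Re}p>0$. The three circles theorem in the variable $(p-1)/(p+1)$ gives $|\mathcal L(p)|\le Ce^{-cL/p}$ for $p\ge1$. For $\operatorname{Re}z\le-r^2/2$ it follows that

$$
\Big|\int\frac{k\,d\nu}{\mu-z}\Big|=\Big|\int_0^\infty e^{zp}\mathcal L(1+p)\,dp\Big|\le Ce^{-c\sqrt L}.
$$

Hence $\omega\ge c\sqrt L$.

The sequence $x!f(x)$ is log-convex, and the ratio of its first two terms is bounded below. So $x!\sqrt{f(x)}$ is multiplied by at least $c\sqrt{x+1}$ when $x$ increases by one. This gives $1/x!\le CL\sqrt n\,\rho_-(x)$, and hence (7.6). Now $\Delta_x(z)=\sum_{v<x}z^{x-1-v}\,v!f_\nu(v)$, and the same growth gives the analogue of (7.8):

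$$
\frac{|\Delta_x'(z)|}{x!}\le\frac1{x!}\sum_{v\le x-2}(x-1-v)\,v!\,\rho(v)\le CL\rho_-(x),\qquad|z|\le1.
$$

This proves the first assertion.

To evaluate $\omega$, put $\kappa=\sqrt{\lambda(1+\lambda)}$, $t_*=\sqrt\lambda+\sqrt{1+\lambda}$ and $\Omega=\sqrt{8\kappa N}$. Direct calculation shows that $|1+\lambda-\kappa M(t)|\le\sqrt{1+\lambda}$ exactly when $|t|\le1/t_*$. It also shows that this modulus is at most $1$ when $|t|\le t_*^{-2}$.

*Lower bound.* Use any $\lambda$ smaller than the true one, and let $Q(\mu)=e^{\lambda\mu}y_N(\sqrt{2\kappa\mu})^2$. By (7.10), $\psi(x)$ is the coefficient of $t^N$ in $(1-t^2)^{-1/2}\{1+\lambda-\kappa M(t)\}^x$. Hence

$$
|\psi(x)|\le C\min\{t_*^N(1+\lambda)^{x/2},\ t_*^{2N}\}.
$$

So $Q$ is a certificate for $N=\lfloor L/(2\log t_*)\rfloor$, and (7.9) gives $\liminf\omega/\Omega\ge1$.

*Upper bound.* Use any $\lambda$ larger than the true one, and put $a=\max(\gamma,0)$. Let $l_N(x)$ be $e^{-x/2}$ times the Laguerre polynomial of degree $N$ and parameter $a$, normalized so that $l_N(0)=1$. By [21], $|l_N|\le1$ on $[0,\infty)$, $l_N(x^2/(4N))\to\mathcal J_a(x)$, and

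$$
\sum_N\binom{N+a}N(-t)^N\,l_N(x)=(1+t)^{-a-1}e^{-M(t)x/2}.
$$

Let $\nu$ have density $c'\mu^ae^{-\lambda\mu}l_N(2\kappa\mu)$, with $c'$ so small that $|\nu|\le H$. Then $(-1)^N\binom{N+a}Nf_\nu(x)/c'$ is the coefficient of $t^N$ in

$$
\frac{\Gamma(a+x+1)}{x!}\,\{1+\lambda+\kappa+(1+\lambda-\kappa)t\}^{-a-1}\{1+\lambda-\kappa M(1/t)\}^{-x}.
$$

This function is analytic for $|t|<t_*^2$. Cauchy's estimate on $|t|=t_*$ gives

$$
|f_\nu(x)|\le Ct_*^{-N}(1+x)^a(1+\lambda)^{-x/2}\le Ct_*^{-N}\sqrt{f(x)}.
$$

So $\nu\in\mathcal V$ for $N=\lceil(1+\eta)L/(2\log t_*)\rceil$. By dominated convergence,

$$
\int\chi(\delta\Omega t)\,\mathcal J_a(\Omega t)\,\nu^\sharp(dt)\asymp\Omega^{-2a-2}.
$$

As in Section 7.3, Lemma 7.3 now gives $\limsup\omega/\Omega\le1$.

Let $\eta\to0$ and let $\lambda$ tend to its true value in both bounds. This yields $\omega^2\sim4\kappa L/\log t_*$, which is the stated formula. ∎

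## REFERENCES

[1] BOUCHERON, S., BOUSQUET, O. and LUGOSI, G. (2005). Theory of classification: A survey of some recent advances. *ESAIM Probab. Stat.* **9** 323–375.

[2] BRENNAN, J., VINAYAK, R. K. and JAMIESON, K. (2020). Estimating the number and effect sizes of non-null hypotheses. In *Proc. 37th International Conference on Machine Learning*. arXiv:2002.07297.

[3] CAI, T. T. and JIN, J. (2010). Optimal rates of convergence for estimating the null density and proportion of nonnull effects in large-scale multiple testing. *Ann. Statist.* **38** 100–145.

[4] CAI, T. T., JIN, J. and LOW, M. G. (2007). Estimation and confidence sets for sparse normal mixtures. *Ann. Statist.* **35** 2421–2449.

[5] CAI, T. T., LOW, M. G. and XIA, Y. (2013). Adaptive confidence intervals for regression functions under shape constraints. *Ann. Statist.* **41** 722–750.

[6] CARPENTIER, A. and VERZELEN, N. (2019). Adaptive estimation of the sparsity in the Gaussian vector model. *Ann. Statist.* **47** 93–126.

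[7] DONOHO, D. L. (1988). One-sided inference about functionals of a density. *Ann. Statist.* **16** 1390–1420.

[8] DONOHO, D. L. and LIU, R. C. (1991). Geometrizing rates of convergence, II. *Ann. Statist.* **19** 633–667.

[9] EFRON, B. and THISTED, R. (1976). Estimating the number of unseen species: How many words did Shakespeare know? *Biometrika* **63** 435–447.

[10] EICHINGER, B., LUKIĆ, M. and SIMANEK, B. (2021). An approach to universality using Weyl $m$-functions. arXiv:2108.01629.

[11] FAN, J. (1991). On the optimal rates of convergence for nonparametric deconvolution problems. *Ann. Statist.* **19** 1257–1272.

[12] HOLT, J. J. and VAALER, J. D. (1996). The Beurling–Selberg extremal functions for a ball in Euclidean space. *Duke Math. J.* **83** 203–248.

[13] IGNATIADIS, N. and WAGER, S. (2022). Confidence intervals for nonparametric empirical Bayes analysis. *J. Amer. Statist. Assoc.* **117** 1149–1166.

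[14] JIN, J. (2008). Proportion of non-zero normal means: Universal oracle equivalences and uniformly consistent estimators. *J. Roy. Statist. Soc. Ser. B* **70** 461–493.

[15] LUBINSKY, D. S. (2008). Universality limits in the bulk for arbitrary measures on compact sets. *J. Anal. Math.* **106** 373–394.

[16] MAO, C. X. and LINDSAY, B. G. (2007). Estimating the number of classes. *Ann. Statist.* **35** 917–930.

[17] MÁTÉ, A., NEVAI, P. and TOTIK, V. (1991). Szegő's extremum problem on the unit circle. *Ann. of Math.* **134** 433–453.

[18] MEINSHAUSEN, N. and RICE, J. (2006). Estimating the proportion of false null hypotheses among a large number of independently tested hypotheses. *Ann. Statist.* **34** 373–393.

[19] POLYANSKIY, Y. and WU, Y. (2019). Dualizing Le Cam's method for functional estimation, with applications to estimating the unseens. arXiv:1902.05616.

[20] SION, M. (1958). On general minimax theorems. *Pacific J. Math.* **8** 171–176.

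[21] SZEGŐ, G. (1975). *Orthogonal Polynomials*, 4th ed. Amer. Math. Soc., Providence, RI.

[22] VAALER, J. D. (1985). Some extremal functions in Fourier analysis. *Bull. Amer. Math. Soc.* **12** 183–216.

[23] WANG, Q., CHAI, S. and GAO, C. (2026). Adaptive confidence intervals in Efron's Gaussian two-groups model. arXiv:2604.26992.

[24] WU, Y. and YANG, P. (2020). Optimal estimation of Gaussian mixtures via denoised method of moments. *Ann. Statist.* **48** 1981–2007.
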